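\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[A short proof of the Shkalikov--Veliev criterion]{A Short Proof of the
Shkalikov--Veliev Criterion for the Riesz Basis Property in Periodic and
Antiperiodic Sturm--Liouville Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the operator
\[
Ly=-y''+q(x)y,\qquad x\in[0,1],
\]
with a complex potential of mean zero and periodic or antiperiodic boundary
conditions. We give a short proof of the following theorem of Shkalikov and
Veliev, under a slightly weaker hypothesis.
\textsl{Suppose that $q\in W_1^s[0,1]$ and $q^{(l)}(0)=q^{(l)}(1)$ for
$0\le l<s$. Put $Q(x)=\int_0^xq(t)\,dt$, $S=Q^2$, and form the combination
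$\rho_n=q_n-S_n+2Q_0Q_n$ of Fourier coefficients. Let
$|\rho_n|+|\rho_{-n}|\ge\varepsilon n^{-s-2}$ for large $n$, where $n$ is even
in the periodic case and odd in the antiperiodic case. Then a normal system of
root functions of $L$ is a Riesz basis of $L_2[0,1]$ exactly when
$\rho_n\asymp\rho_{-n}$.}
The estimates of multiple Fourier sums in the original proof are replaced by
the strong convergence of one sequence of operators in $W_1^s$.
\end{abstract}

\maketitle

\section{Introduction and preliminary results}

Fix $\alpha\in\{0,1\}$ and a complex-valued function $q\in L_1[0,1]$. Let $L$
be the operator $Ly=-y''+qy$ in $L_2=L_2[0,1]$ with the boundary conditions
\[
y(1)=(-1)^\alpha y(0),\qquad y'(1)=(-1)^\alpha y'(0).
\]
Adding a constant to $q$ does not affect the root functions (the eigen- and
associated functions), so we take $q$ to have mean zero. We write
\[
e_j(x)=e^{\pi ijx},\qquad f_m=\int_0^1f(x)e^{-2\pi imx}\,dx .
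\]
Throughout, $n$ is a large positive integer with $n\equiv\alpha\pmod 2$, and
$k=\pi n$. In this way the two boundary problems are treated together. The
relation $a_n\asymp b_n$ means that $c|a_n|\le|b_n|\le C|a_n|$ for all large
$n$, with constants $c,C>0$.

The root functions of $L$ always form a Riesz basis with parentheses
\cite{Sh}, but they need not form a basis. Conditions on $q$ under which they
do were found by Kerimov and Mamedov \cite{KM}, Dernek and Veliev \cite{DV},
and Makin \cite{M}. For examples in which they do not, see \cite{M} and
\cite[Theorem 71]{DM1}. Shkalikov and Veliev \cite{SV} considered potentials
such that, for an integer $s\ge0$,
\begin{equation}\label{smooth}
q\in W_1^s[0,1],\qquad q^{(l)}(0)=q^{(l)}(1)\quad\text{for }0\le l<s,
\end{equation}
and the numbers
\begin{equation}\label{rho}
\rho_m=q_m-S_m+2Q_0Q_m,\qquad\text{where }\
Q(x)=\int_0^xq(t)\,dt,\quad S=Q^2 .
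\end{equation}
Their main result \cite[Theorems 3 and 4(a)]{SV} reads as follows.
\textsl{If one of the sequences $n^{s+2}|\rho_n|$, $n^{s+2}|\rho_{-n}|$ stays
away from zero for large $n$, then a normal system of root functions is a
Riesz basis if and only if $\rho_n\asymp\rho_{-n}$.}
(Normal systems are defined below. We follow the arXiv version of \cite{SV},
whose abstract and Theorem 4(a) drop the factor $2$ of \eqref{rho} through an
evident misprint.)

The proof in \cite{SV} expands the eigenvalue equation to order $s+2$ in
multiple Fourier sums. Absolute estimates of these sums lose logarithmic
factors. The term cubic in $q$ therefore has to be split into three sums, one
of which is treated by repeated integration by parts and induction on $s$.
K{\i}ra\c{c} \cite{Ki} uses the same sums for summable potentials. Later,
Gesztesy and Tkachenko \cite{GT} and Djakov and Mityagin \cite{DM2} gave
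general criteria in terms of spectral data or of the entries of a reduced
$2\times2$ matrix. To derive the above theorem from such a criterion one still
needs sharp asymptotics of those quantities. The asymptotics in \cite{DM3}
concern the case where $q_{\pm n}$ itself is the leading term.

Our purpose is to prove the theorem without these computations. We bound the
Green function through its closed form, so that no logarithms appear. We also
move the spectral parameter into the potential, so that the first two terms of
the perturbation series add up to $\rho_{\pm n}$ exactly. All the remaining
terms are then disposed of at once, for every $s$, by the Riemann--Lebesgue
lemma. This is Lemma~\ref{asym}, the main new step. The theorem on bases with
parentheses is not needed.

Several other ingredients are borrowed. Lemma~\ref{reduction} is the
Lyapunov--Schmidt reduction of Kappeler and Mityagin \cite{KaM} (see also
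\cite{DM1}), in a form close to that of P\"oschel \cite{P}. Conjugation by
$e_{\pm n}$ in Lemma~\ref{asym} corresponds to their shifted norms. The use of
a relation between $u^2$ and $v^2$ (see \eqref{uv}), of the integral
$\int y^2$, and of the growth of associated functions comes from
\cite{DV,SV}. The last step in Theorem~\ref{criterion} is a form of Bari's
characterization of Riesz bases \cite[Ch.~VI]{GK}, familiar for complex
symmetric operators \cite{GPP}.

\medskip

From spectral theory we take two textbook facts, valid for every summable
potential (see \cite[\S4]{Na} and \cite[\S1.3]{Ma}).
\begin{itemize}
\item[(A)] Apart from finitely many, the eigenvalues of $L$, counted with
algebraic multiplicity, split into pairs, one for each large $n$. Both members
of the $n$th pair have the form $\pi^2n^2+O(n^{1/2})$.
\item[(B)] The root functions of $L$ are complete in $L_2$.
\end{itemize}

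A \emph{normal system} is a union of bases of all the root subspaces, chosen
as follows. For an eigenvalue in the $n$th pair, the basis is either an
orthonormal set of eigenfunctions or a Jordan chain $y,\psi$ with $\|y\|=1$,
$(L-\lambda)\psi=y$ and $\psi\perp y$. For the finitely many remaining
eigenvalues any basis is allowed. Here $\|\cdot\|$ is the $L_2$ norm. The
$L_p$ norm is denoted by $\|\cdot\|_p$, and integrals without limits are taken
over $[0,1]$.

Integration by parts gives $\int(Lf)h=\int f(Lh)$ on the domain of $L$. Hence
$\int fh=0$ for root functions $f,h$ belonging to different eigenvalues, and
$\int y^2=0$ for an eigenfunction $y$ that has an associated function.

The functions $e_j$, $j\equiv\alpha\pmod2$, form an orthonormal basis of
$L_2$. For $f\in L_1$ put $\Pi f=(f,e_n)e_n+(f,e_{-n})e_{-n}$ and
$Gf(x)=\int g(x-t)f(t)\,dt$, where
\[
g(x)=\frac{(1-2x)\sin kx}{2k}-\frac{\cos kx}{2k^2}\quad(0\le x\le1),\qquad
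g(x+1)=(-1)^\alpha g(x).
\]
The function $g$ is even and $|g|\le1/k$, so $\|Gf\|_\infty\le\|f\|_1/k$.
Computing the coefficients $(g,e_j)$, we find
\begin{equation}\label{G}
Ge_{\pm n}=0,\qquad Ge_j=\frac{e_j}{\pi^2(n^2-j^2)}
\quad(j\equiv\alpha\ (\mathrm{mod}\ 2),\ j\ne\pm n).
\end{equation}
Comparison of coefficients now shows that, for $f$ in the domain of $L$,
\begin{equation}\label{green}
\Pi(f''+k^2f)=0,\qquad f=\Pi f+G(f''+k^2f).
\end{equation}

In what follows, $\lambda=k^2+z$ is either eigenvalue of the $n$th pair, $y$
is any eigenfunction for $\lambda$ with $\|y\|=1$, and
\begin{equation}\label{uv}
\Pi y=ue_n+ve_{-n}.
\end{equation}
The dependence on $n$ is suppressed. All limits are taken as $n\to\infty$ and
hold for every choice of $\lambda$ and $y$, hence uniformly in this choice.

\begin{lemma}\label{basic}
We have $z\to0$ and $\|y-\Pi y\|_\infty=O(1/n)$. If $(L-\lambda)\psi=y$ has a
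solution $\psi$ for infinitely many $n$, then $\|\psi\|\to\infty$ along these
$n$.
\end{lemma}

\begin{proof}
Let $f$ be in the domain of $L$ and put $h=Lf-k^2f$, so that $f''+k^2f=qf-h$.
By \eqref{green},
$\|f-\Pi f\|_\infty\le(\|q\|_1\|f\|_\infty+\|h\|)/k$. Since
$\|f\|_\infty\le\|f-\Pi f\|_\infty+\sqrt2\,\|f\|$, this gives
\begin{equation}\label{first}
\|f-\Pi f\|_\infty=O(1/n)\,(\|f\|+\|h\|).
\end{equation}
Also by \eqref{green}, $\Pi h=\Pi(q\,\Pi f)+\Pi(q(f-\Pi f))$. As $q_0=0$ and
$q_{\pm n}\to0$, it follows that
\begin{equation}\label{second}
\|\Pi h\|=o(1)\,(\|f\|+\|h\|).
\end{equation}
Take $f=y$, $h=zy$. By (A) and \eqref{first}, $\|\Pi y\|\to1$. Then
\eqref{second} gives $z\to0$, and \eqref{first} gives
$\|y-\Pi y\|_\infty=O(1/n)$. Finally, for $f=\psi$, $h=y+z\psi$, relation
\eqref{second} gives $\|\Pi y\|=o(1)(1+\|\psi\|)$, so $\|\psi\|\to\infty$.
\end{proof}

\begin{theorem}\label{criterion}
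Let $b_{\pm n}$ be numbers with $d_n=|b_n|+|b_{-n}|>0$ such that all the
eigenfunctions $y$ satisfy
\begin{equation}\label{hyp}
|b_n|\,|v|^2-|b_{-n}|\,|u|^2=o(d_n).
\end{equation}
Then a normal system is a Riesz basis of $L_2$ if and only if
$b_n\asymp b_{-n}$.
\end{theorem}

\begin{proof}
\emph{Step 1.} By Lemma~\ref{basic}, $|u|^2+|v|^2\to1$ and
$\int y^2=2uv+o(1)$. With $t_n=|b_n|/d_n$, condition \eqref{hyp} therefore
gives
\begin{equation}\label{t}
|u|^2=t_n+o(1),\qquad
\Bigl|\int y^2\Bigr|=2\sqrt{t_n(1-t_n)}+o(1).
\end{equation}
Thus $b_n\asymp b_{-n}$ if and only if $|\int y^2|$ stays away from zero for
large $n$.

For large $n$ the eigenspaces are one-dimensional. Otherwise we could choose
one $y$ with $u=0$ and another with $v=0$, contrary to the first formula in
\eqref{t}. Moreover, each of the two properties in the theorem excludes
associated functions for large $n$. A Riesz basis is bounded in norm, whereas
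$\|\psi\|\to\infty$; and $b_n\asymp b_{-n}$ implies $\int y^2\ne0$. So we may
assume that all but finitely many eigenvalues are simple.

\emph{Step 2.} Enumerate the normal system as $\varphi_1,\varphi_2,\dots$ and
put $Ac=\sum c_j\varphi_j$. The operator $A\colon\ell_2\to L_2$ is bounded,
because the parts $\Pi y$ lie two by two in mutually orthogonal planes and the
norms $\|y-\Pi y\|$ are square summable. By (B), the range of $A$ is dense and
the transpose $A^Tf=(\int f\varphi_j)_j$ is injective.

The system is a Riesz basis when $A$ is boundedly invertible. This happens if
and only if
\[
\Gamma=A^TA=\Bigl(\int\varphi_i\varphi_j\Bigr)_{i,j}
\]
is boundedly invertible. Indeed, if $A$ is invertible then so is $A^T$, and if
$\Gamma$ is invertible then $A$ is bounded below and has dense range. Now
$\Gamma$ is block diagonal, with one finite block for each eigenvalue. Each
block is nonsingular, since $A^T$ is injective and the $\varphi_j$ are
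linearly independent. All but finitely many blocks are just the numbers
$\int y^2$. Hence $\Gamma$ is boundedly invertible if and only if these
numbers stay away from zero, that is, if and only if $b_n\asymp b_{-n}$.
\end{proof}

\section{Main results}

It remains to verify \eqref{hyp} with $b_{\pm n}=\rho_{\pm n}$, which takes two
lemmas. Put $V=q-z$, and use the same letter for multiplication by this
function. The operator $VG$ has norm $O(1/n)$ in $L_1$, so for large $n$ we
may define
\[
W=\sum_{j\ge0}(VG)^jV\colon L_\infty\to L_1,\qquad
\beta_{\pm n}=\int e_{\mp n}\,We_{\mp n}.
\]

\begin{lemma}\label{reduction}
The identity $\beta_nv^2=\beta_{-n}u^2$ holds.
\end{lemma}

\begin{proof}
We have $y''+k^2y=Vy$. By \eqref{green}, $Vy=V\Pi y+VG(Vy)$, whence
$Vy=W\Pi y$. Since $g$ is even, every term of $W$ is symmetric with respect to
the form $\int fh$. In particular, $\int e_{-n}We_n$ and $\int e_nWe_{-n}$ have
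a common value $a$. The equation $\Pi(Vy)=0$ from \eqref{green} now reads
\[
au+\beta_nv=0,\qquad\beta_{-n}u+av=0 .
\]
Therefore $\beta_nv^2=-auv=\beta_{-n}u^2$.
\end{proof}

\begin{lemma}\label{asym}
Under condition \eqref{smooth}, $\beta_{\pm n}=\rho_{\pm n}+o(n^{-s-2})$.
\end{lemma}

\begin{proof}
Fix the sign and write $\nu=\pm n$. Let $X$ be the Banach space of functions
satisfying \eqref{smooth}, extended with period $1$, with the norm
$\sum_{l\le s}\|f^{(l)}\|_1$. Trigonometric polynomials are dense in $X$. Put
\[
Kf=e_\nu G(e_{-\nu}f),\qquad T=VK .
\]

\emph{Step 1: $\nu T$ converges strongly in $X$.}
The operator $K$ is convolution with the $1$-periodic function $e_\nu g$.
Hence $\|(Kf)^{(l)}\|_\infty\le\|f^{(l)}\|_1/k$ for $l\le s$, and Leibniz's
rule gives $\|T\|_{X\to X}=O(1/n)$. By \eqref{G},
\begin{equation}\label{K}
Ke_0=Ke_{2\nu}=0,\qquad
Ke_{2m}=\frac{e_{2m}}{4\pi^2m(\nu-m)}\quad(m\ne0,\nu).
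\end{equation}
Since $z\to0$, for each fixed $m\neq0$ we get
$\nu Te_{2m}\to qe_{2m}/(4\pi^2m)$ in $X$, while $Te_0=0$. The operators
$\nu T$ are thus uniformly bounded and converge on a dense set. So they
converge strongly to a bounded operator $T_\infty$.

\emph{Step 2: the expansion.}
By the definition of $W$, the number $\beta_\nu$ is the Fourier coefficient
$F_\nu$ of the function
\[
F=e_\nu We_{-\nu}=\sum_{j\ge0}T^jV=V+TV+T^2F .
\]
We have $V_m=q_m=2\pi im\,Q_m$ for $m\ne0$. Hence, by \eqref{K},
\[
(V+TV)_\nu
=q_\nu+\sum_{m\ne0,\nu}\frac{q_mq_{\nu-m}}{4\pi^2m(\nu-m)}
=q_\nu-\sum_{m\ne0,\nu}Q_mQ_{\nu-m}=\rho_\nu .
\]
As for the remainder, $F\to q$ in $X$, so by Step 1 the functions
$R=(\nu T)^2F$ converge in $X$ to $T_\infty^2q$. In particular $R^{(s)}$
converges in $L_1$, and the Riemann--Lebesgue lemma, applied to its limit,
gives $(R^{(s)})_\nu\to0$. Consequently
\[
\beta_\nu-\rho_\nu=\nu^{-2}R_\nu
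=\nu^{-2}(2\pi i\nu)^{-s}(R^{(s)})_\nu=o(n^{-s-2}).\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
Suppose that $q$ has mean zero and satisfies \eqref{smooth}, and that for some
$\varepsilon>0$
\[
|\rho_n|+|\rho_{-n}|\ge\varepsilon n^{-s-2}
\quad\text{for all large } n\equiv\alpha\pmod 2 .
\]
Then a normal system of root functions of $L$ is a Riesz basis of $L_2[0,1]$
if and only if $\rho_n\asymp\rho_{-n}$.
\end{theorem}

\begin{proof}
Lemmas \ref{reduction} and \ref{asym} give
\begin{equation}\label{key}
\rho_nv^2-\rho_{-n}u^2=o(n^{-s-2}).
\end{equation}
So \eqref{hyp} holds with $b_{\pm n}=\rho_{\pm n}$, and
Theorem~\ref{criterion} applies.
\end{proof}

For $\alpha=0$ this contains Theorem 3 of \cite{SV}, and for $\alpha=1$ its
antiperiodic counterpart. The potentials there lie in $W_1^p$ with $p\ge s$,
and hence in $W_1^s$. Our lower bound is weaker in that the larger of
$|\rho_n|$ and $|\rho_{-n}|$ may change with $n$. The corollaries drawn in
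\cite{SV} also follow, for both boundary problems.

\begin{corollary}\label{cor}
If \eqref{smooth} holds and $|q_n|+|q_{-n}|\ge\varepsilon n^{-s-1}$ for large
$n$, then a normal system is a Riesz basis if and only if $q_n\asymp q_{-n}$.
\end{corollary}

\begin{proof}
The functions $Q$ and $S$ satisfy \eqref{smooth} with $s+1$ in place of $s$,
so $\rho_{\pm n}=q_{\pm n}+o(n^{-s-1})$. By \eqref{key}, condition \eqref{hyp}
holds with $b_{\pm n}=q_{\pm n}$.
\end{proof}

\begin{corollary}
If $q\in W_1^{s+1}[0,1]$ and $q^{(s)}(0)\ne q^{(s)}(1)$ for some $s\ge0$, then
a normal system is a Riesz basis.
\end{corollary}

\begin{proof}
Take the least such $s$. Then \eqref{smooth} holds, and integration by parts
shows that $n^{s+1}|q_n|$ and $n^{s+1}|q_{-n}|$ have the same positive limit.
Apply Corollary~\ref{cor}.
\end{proof}

\begin{remark}
The argument also gives the implicit criterion \cite[Theorem 2]{SV}, for any
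summable $q$. Fix an integer $m\ge0$ and one eigenvalue $\lambda=k^2+z$ in
each pair. The operator $G_z=(I+zG)^{-1}G$ is symmetric with respect to
$\int fh$, has norm $O(1/n)$ from $L_1$ to $L_\infty$, and multiplies $e_j$,
$j\ne\pm n$, by $(\lambda-\pi^2j^2)^{-1}$. Put
\[
b_{\pm n}=\sum_{j=0}^m\int e_{\mp n}\,(qG_z)^j(qe_{\mp n}).
\]
These are the numbers $q_n+B_m(\lambda)$ and $q_{-n}+B'_m(\lambda)$ of
\cite{SV}. We claim that \emph{if $n^{m+1}(|b_n|+|b_{-n}|)\to\infty$, then a
normal system is a Riesz basis if and only if $b_n\asymp b_{-n}$}. The
hypothesis in \cite{SV} is stronger by a factor $\ln^{m+1}n$.

Indeed, $y=\Pi y+G_z(qy)$ and $\Pi(qy)=z\Pi y$. So the proof of
Lemma~\ref{reduction} applies with $q$, $G_z$, $a-z$ in place of $V$, $G$,
$a$. Truncating the series gives $b_nv^2-b_{-n}u^2=O(n^{-m-1})$, and hence
\eqref{hyp}, for the eigenfunctions of $\lambda$. Suppose that the pair
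contains a different eigenvalue, with normalized eigenfunction $\tilde y$ and
coefficients $\tilde u,\tilde v$. Then $\int y\tilde y=0$ gives
$u\tilde v+v\tilde u=o(1)$. Since $|u|^2+|v|^2\to1$ and
$|\tilde u|^2+|\tilde v|^2\to1$, it follows that $|\tilde u|^2=|u|^2+o(1)$ and
$|\tilde v|^2=|v|^2+o(1)$. Thus \eqref{hyp} holds for $\tilde y$ as well, and
Theorem~\ref{criterion} applies.
\end{remark}

\end{document}
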